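\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\MM}{\mathcal{M}_{\CC}}
\newcommand{\KV}{K_0(\mathrm{Var}_{\CC})}
\newcommand{\Jet}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\dv}{div}
\newcommand{\num}[1]{\par\bigskip\noindent\textbf{(#1)}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}}
\newcommand{\soft}[1]{\par\medskip\noindent\textsl{#1.}}

\begin{document}

\title{\textbf{A short proof of the lower bound for the poles of the motivic zeta function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a hypersurface $f=0$ in a nonsingular complex variety of dimension
$d\geq 2$. Segers, Van Proeyen and Veys showed that the class of its space of
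$n$-jets is divisible by $\LL^{\lceil dn/2\rceil}$. They deduced that the
motivic zeta function of $f$ has no poles less than $-d/2$ over a certain
quotient of the Grothendieck ring. We obtain the first statement from one
induction on $n$, and the second from a two-term recurrence. By a separate
argument, we also show that the bound on the poles holds over the localized
Grothendieck ring itself.
\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} A variety is a reduced separated scheme of finite type
over $\CC$, and all partitions are finite and into locally closed subsets. We
write $\KV$ for the Grothendieck ring of varieties, and we put
$\LL=[\Aff^1]$ and $\MM=\KV[\LL^{-1}]$. Let $R'$ be the image of $\KV$ in
$\MM$. It has the ideals
\[
I_0=\bigcap_{k\geq 0}\LL^kR'
\quad\subset\quad
I=\bigcap_{k\geq 0}\{\alpha\in R'\mid n\alpha\in\LL^kR'
\mbox{ for some } n\in\ZZ_{>0}\}.
\]
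Thus $R=R'/I$ is a quotient of $R_0=R'/I_0$.

\num{1.2} The variety $\Jet_n(Y)$ of $n$-jets on a scheme $Y$ parameterizes the
$\CC[t]/(t^{n+1})$-valued points $\gamma$ of $Y$. The origin of $\gamma$ is
written $\gamma(0)$, and its order of contact with an effective divisor $D$ is
written $\gamma\cdot D$. Put $\mm_n=t\CC[t]/(t^{n+1})\cong\Aff^n$.

Suppose that $Y$ has coordinates, by which we mean an \'etale map
$x=(x_1,\ldots,x_e):Y\to\Aff^e$. A nonsingular variety has coordinates locally.
The infinitesimal lifting property of \'etale maps gives an isomorphism
\begin{equation}\label{coord}
\Jet_n(Y)\cong Y\times\mm_n^e,\qquad
\gamma\mapsto(s,y)=\bigl(\gamma(0),\,x(\gamma)-x(\gamma(0))\bigr),
\end{equation}
where $\mm_n^e$ is the cartesian power. A regular function $g$ is evaluated on
jets by its Taylor polynomial, whose coefficients are regular on $Y$:
\begin{equation}\label{taylor}
g(\gamma)=\sum_{|\alpha|\leq n}\frac{(\partial^\alpha g)(s)}{\alpha!}\,y^\alpha .
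\end{equation}

\num{1.3} Throughout, $f$ is a non-constant regular function on a nonsingular
irreducible variety $X$ of dimension $d$, and $V=\dv(f)$. Outside Section 2 we
assume that $d\geq2$. The motivic zeta function of $f$ is
\[
Z(T)=\sum_{n\geq0}[\mathcal{X}_n]T^n,\qquad\mbox{where }
\mathcal{X}_n=\{\gamma\in\Jet_n(X)\mid\gamma\cdot V=n\}.
\]
It follows from (\ref{coord}) that
\begin{equation}\label{XL}
[\mathcal{X}_n]=\LL^d[\Jet_{n-1}(V)]-[\Jet_n(V)]\qquad\mbox{for }n\geq1.
\end{equation}

Take an embedded resolution $h:Y\to X$ of $f$. So $Y$ is nonsingular, $h$ is
proper, birational and an isomorphism above $X\setminus V$, and
$h^*V=\sum_{i\in S}N_iE_i$ has simple normal crossings. Write
$K_{Y/X}=\sum_{i\in S}(\nu_i-1)E_i$. For $J\subset S$, let $E_J^\circ$ be the
set of points which lie on $E_i$ exactly when $i\in J$. Denef and Loeser
\cite{DL2} proved that
\begin{equation}\label{DL}
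Z(T)=\sum_{J\subset S}[E_J^\circ]\prod_{i\in J}\phi(\LL^{dN_i-\nu_i}T^{N_i}),
\qquad\mbox{where }\phi(w)=\frac{(\LL-1)w}{1-w},
\end{equation}
in $\MM[[T]]$. One says that a denominator $1-\LL^{dN-\nu}T^N$ gives the
candidate pole $-\nu/N$.

\num{1.4} The main theorem of Segers, Van Proeyen and Veys \cite[(4.6)]{SVV}
says that the candidate poles less than $-d/2$ cancel.

\head{Theorem} \textsl{As a power series over $R$, the zeta function $Z(T)$ lies
in the $R[T]$-algebra generated by the series $1/(1-\LL^{dN-\nu}T^N)$, where
$\nu$ and $N$ are positive integers with $\nu/N\leq d/2$.}

\medskip

Its model is the theorem of Segers \cite{Se} for Igusa's $p$-adic zeta function.
Segers and Veys \cite{SV} had treated the topological zeta function in
dimensions two and three, and Cobo Pablos and Segers \cite{CS} later studied the
motivic zeta function of an ideal.

The proof in \cite{SVV} has two parts. The first shows that
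$\LL^{\lceil dn/2\rceil}$ divides $[\Jet_n(V)]$, by stratifying the jets
according to the order of the gradient of $f$ and building a tower of auxiliary
spaces for each stratum. The second finds the rate at which the coefficients of
a rational series over $R$ become divisible by powers of $\LL$. It uses a
specially chosen resolution, partial fractions and a Vandermonde type
determinant, and the last of these is the reason for killing additive torsion
in $R$.

\num{1.5} Our proof of Theorem 1.4 is in Sections 3 and 4. It uses only the
standard facts (\ref{coord})--(\ref{DL}).

In Section 3, we prove the divisibility, with the same conclusion on partitions
as in \cite{SVV}. The induction is the one in the first of the two proofs which
Segers gave for congruences \cite[Theorem 2.3]{Se}, and it is in the spirit of
Igusa's stationary phase formula \cite{Ig}. (The argument of \cite{SVV} follows
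the second proof.) What we add is that the induction yields isomorphisms of
varieties as soon as the equation is allowed to depend on parameters.

In Section 4, we replace the whole second part, that is
\cite[(4.2)--(4.6)]{SVV}, by a lemma of a few lines which removes one unwanted
denominator at a time. This works for every resolution, and over $R_0$.

The other sections are not needed for Theorem 1.4. In Section 2, we recover for
completeness the refinement of (\ref{DL}) over $\KV$ given in
\cite[(2.3)]{SVV}; there we only shorten the original argument. In Section 5, we
prove the theorem over $R'$, and hence over $\MM$, which was left open in
\cite[(4.7)]{SVV}. Note that $R'\neq R$, because Becerra and Lupercio
\cite[Theorem A]{BL} have recently found additive torsion in $R'$. Section 6
covers the relative versions.

\section{The resolution formula in the Grothendieck ring}

\noindent\textbf{(2.1)} Let $\sum_iE_i$ be a simple normal crossings divisor on
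a nonsingular variety of dimension $e$. Take integers $0\leq a_i\leq m$, put
$J=\{i\mid a_i>0\}$, and let $W\subset E_J^\circ$ be locally closed. Locally the
$E_i$ are coordinate hyperplanes. So by (\ref{coord}), the $m$-jets with origin
in $W$ and with $\gamma\cdot E_i=a_i$ for all $i$ have class
\begin{equation}\label{snc}
[W](\LL-1)^{|J|}\LL^{em-\sum a_i}.
\end{equation}

\num{2.2} Let $h:Y\to X$ be any proper birational morphism of nonsingular
irreducible varieties. The induced map $h_m$ on $m$-jets is surjective, since a
jet extends to an arc whose generic point lies where $h$ is invertible, and such
an arc lifts. Put $\Delta_j=\{\gamma\in\Jet_m(Y)\mid\gamma\cdot K_{Y/X}=j\}$. We
use the following result of Denef and Loeser \cite[Lemma 3.4]{DL1}.

\head{Theorem} \textsl{For $m\geq2j$ we have
$\Delta_j=h_m^{-1}(h_m(\Delta_j))$, and $\Delta_j$ is piecewise a trivial
$\Aff^j$-bundle over $h_m(\Delta_j)$.}

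\medskip

Suppose that $C\subset\Jet_m(X)$ is constructible and that
$\gamma\cdot K_{Y/X}\leq b\leq m/2$ on $h_m^{-1}(C)$, with $b$ an integer. Then
$C$ is the disjoint union of the sets $C\cap h_m(\Delta_j)$, $j\leq b$, so that
\begin{equation}\label{change}
\LL^b[C]=\sum_{j=0}^b\LL^{b-j}[h_m^{-1}(C)\cap\Delta_j]\qquad\mbox{in }\KV.
\end{equation}

\num{2.3} \textbf{Theorem.} \textsl{In the situation of (1.3), let $c$ be a
positive integer with $\nu_i-1\leq cN_i$ for all $i\in S$. Then we have in
$\KV[[T]]$ that}
\[
\sum_{n\geq0}[\mathcal{X}_n](\LL^{2cd+c-d}T)^n=
\sum_{J\subset S}[E_J^\circ]\prod_{i\in J}\phi(\LL^{(2cd+c)N_i-\nu_i}T^{N_i}).
\]

\soft{Proof} Put $b=cn$ and $m=2cn$, and let $C$ be the set of $m$-jets with
$\gamma\cdot V=n$. Since $K_{Y/X}\leq c\,h^*V$, we can apply (\ref{change}). Its
left side is $\LL^{cn+d(m-n)}[\mathcal{X}_n]$. By (\ref{snc}), its right side is
\[
\sum_a[E_J^\circ](\LL-1)^{|J|}\LL^{(2cd+c)n-\sum\nu_ia_i},
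\]
where $a\in\ZZ_{\geq0}^S$ runs over the solutions of $\sum N_ia_i=n$ and
$J=\{i\mid a_i>0\}$. These are the coefficients of $T^n$ in the two series.
$\qquad\Box$

\section{Divisibility of jet spaces}

\noindent\textbf{(3.1)} Let $U$ be an affine variety, and let $F$ be a
polynomial in $t,y_1,\ldots,y_d$ whose coefficients are regular functions on
$U$. We consider the closed subvariety
\[
\Sol_n(F)=\{(s,y)\in U\times\mm_n^d\mid F(s,t,y)\equiv0\bmod t^{n+1}\}
\]
of $U\times\Aff^{dn}$.

\head{Proposition} \textsl{The variety $\Sol_n(F)$ has a partition into pieces
which are isomorphic over $U$ to $W\times\Aff^{\lceil dn/2\rceil}$, for varieties
$W$ over $U$.}

\soft{Proof} We use induction on $n$, for all $U$ and $F$ at once. There is
nothing to prove for $n=0$, so let $n\geq1$. Write
\[
F=c+c_0t+c_1y_1+\cdots+c_dy_d+(\mbox{terms of degree at least 2 in }t,y).
\]
After partitioning $U$ into affine pieces, each of $c,c_0,\ldots,c_d$ is either
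zero or invertible. If $c$ is invertible, or if $c_0$ is the only invertible
one, then $\Sol_n(F)$ is empty. Two cases remain.

\soft{Case 1: $c=0$ and some $c_j$ with $j\geq1$ is invertible} Write
$y_i=\sum_ky_{ik}t^k$. For $1\leq k\leq n$, the coefficient of $t^k$ in
$F(s,t,y)$ is $c_1y_{1k}+\cdots+c_dy_{dk}$ plus a regular function of $s$ and
the $y_{il}$ with $l<k$. Solving successively for $y_{j1},\ldots,y_{jn}$ gives
$\Sol_n(F)\cong U\times\Aff^{(d-1)n}$. This suffices, since
$(d-1)n\geq\lceil dn/2\rceil$.

\soft{Case 2: all terms of $F$ have degree at least 2} For $n=1$ we get
$\Sol_1(F)=U\times\Aff^d$. For $n\geq2$, write
\[
y=t(a+z)+t^nb,\qquad z=z_1t+\cdots+z_{n-2}t^{n-2},
\]
with $a,b,z_k\in\CC^d$. Then $F(s,t,y)\bmod t^{n+1}$ does not depend on $b$.
Moreover $F(s,t,t(a+z))=t^2G((s,a),t,z)$, where $G$ is a polynomial in $t$ and
$z$ whose coefficients are regular on $U\times\Aff^d$. Hence
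\[
\Sol_n(F)\cong\Sol_{n-2}(G)\times\Aff^d.
\]
We conclude by induction, because
$\lceil d(n-2)/2\rceil+d=\lceil dn/2\rceil$. $\qquad\Box$

\num{3.2} \textbf{Theorem.} \textsl{For every $n\geq0$, the variety $\Jet_n(V)$
has a partition into pieces of the form $W\times\Aff^{\lceil dn/2\rceil}$. In
particular, $\LL^{\lceil dn/2\rceil}$ divides $[\Jet_n(V)]$ and
$[\mathcal{X}_n]$ in $\KV$.}

\soft{Proof} Partition $X$ into affine pieces $U$, each contained in an open set
with coordinates. By (\ref{coord}) and (\ref{taylor}), the part of $\Jet_n(V)$
above $U$ is $\Sol_n(F)$, where $F$ is the Taylor polynomial of $f$. Now apply
(3.1), and use (\ref{XL}) for $[\mathcal{X}_n]$. $\qquad\Box$

\section{The smallest poles}

\noindent\textbf{(4.1)} Since $\LL^{-1}I_0=I_0$, the set $I_0$ is also an ideal
of $\MM$. We work in the ring $\MM/I_0$, which contains $R_0$. For an element
$\alpha$ of this ring, put
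$\ord_\LL\alpha=\sup\{k\in\ZZ\mid\alpha\in\LL^kR_0\}$. By the definition of
$I_0$, this is finite unless $\alpha=0$.

Call a series $A=\sum A_nT^n$ over $\MM/I_0$ \textsl{divisible} if
$\ord_\LL A_n-dn/2$ is bounded below. Theorem 3.2 shows that $Z(T)$ is
divisible. If $A$ is divisible, so is $(1-\LL^aT^N)A$ for all $a\in\ZZ$ and
$N>0$, because its coefficients are $A_n-\LL^aA_{n-N}$.

\head{Lemma} \textsl{Let $A$ be divisible and let $a<dN/2$. If $(1-\LL^aT^N)A$
is a polynomial, then so is $A$.}

\soft{Proof} For $n$ large we have $A_{n+N}=\LL^aA_n$, and hence
$A_{n+kN}=\LL^{ka}A_n$ for all $k\geq0$. If such an $A_n$ were non-zero, then
\[
\ord_\LL A_{n+kN}-\frac{d(n+kN)}{2}
=\ord_\LL A_n-\frac{dn}{2}-k\Bigl(\frac{dN}{2}-a\Bigr)
\]
would tend to $-\infty$ with $k$. $\qquad\Box$

\num{4.2} \textbf{Theorem.} \textsl{Take any embedded resolution of $f$, and let
$P$ be the product of the factors $1-\LL^{dN_i-\nu_i}T^{N_i}$ with
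$\nu_i/N_i\leq d/2$. Then $PZ$ is a polynomial over $R_0$. In particular,
Theorem 1.4 holds over $R_0$, and therefore over $R$.}

\soft{Proof} Let $Q$ be the product of the other factors, for which
$dN_i-\nu_i<dN_i/2$. The series $PZ$ is divisible, and $QPZ$ is a polynomial by
(\ref{DL}). The lemma removes the factors of $Q$ one by one, so $PZ$ is a
polynomial. Its coefficients are in $R_0$ because those of $P$ and $Z$ are.
$\qquad\Box$

\soft{Remark} The Hodge--Deligne polynomial defines a ring homomorphism
$R'\to\ZZ[u,v]$ which sends $\LL$ to $uv$, and which therefore kills $I_0$. So
the Hodge zeta function has no poles less than $-d/2$ either, which is
\cite[(4.7)]{SVV}.

\section{The bound over the localized Grothendieck ring}

\noindent\textbf{(5.1)} Divisibility cannot detect elements of $I_0$. To work
over $\MM$, we compute $Z(T)$ in such a way that the unwanted denominators never
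appear. We blow up only until the hypersurface is nonsingular, and we handle its
tangencies with the exceptional divisors by induction on the dimension.

A \textsl{weight} is a monomial $\LL^aT^N$ with $a\in\ZZ$ and $N>0$. Let $Y$ be
nonsingular and irreducible of dimension $e$, and let $W\subset Y$ be locally
closed. For effective divisors $D_1,\ldots,D_r$ and weights $w_1,\ldots,w_r$,
put
\[
\int_{Y,W}\prod_iw_i^{D_i}
=\sum_{a\in\ZZ_{\geq0}^r}\LL^{-em}[C_{a,m}]\prod_iw_i^{a_i}\ \in\MM[[T]].
\]
Here $C_{a,m}$ is the set of $m$-jets on $Y$ with origin in $W$ and with
$\gamma\cdot D_i=a_i$ for all $i$. By (\ref{coord}), each term is independent of
the choice of $m\geq\max a_i$. Every coefficient of the series is a finite sum,
so no completion of $\MM$ is involved. For instance,
$Z(\LL^{-d}T)=\int_{X,X}T^V$.

The integral is additive in $W$ and depends only on a neighbourhood of $W$, and
the usual rules for exponents hold in the integrand. Let $h:Y'\to Y$ be as in
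(2.2), with $K_{Y'/Y}$ supported in $\sum h^*D_i$. Applying (\ref{change}) to
each $C_{a,m}$, with $m$ large, gives the change of variables formula
\begin{equation}\label{cv}
\int_{Y,W}\prod_iw_i^{D_i}=\int_{Y',h^{-1}(W)}\LL^{-K_{Y'/Y}}\prod_iw_i^{h^*D_i},
\end{equation}
in which a jet $\gamma$ is counted with the extra factor
$\LL^{-\gamma\cdot K_{Y'/Y}}$.

\num{5.2} Let $D$ be an effective divisor and $E$ a simple normal crossings
divisor on $Y$. Let $C$ be a nonsingular irreducible closed subvariety which has
normal crossings with $E$, and along which $D$ has multiplicity at least 2. Let
$h:Y'\to Y$ be the blowing-up of $C$ and put $E_0=h^{-1}(C)$. (If $C$ is a
divisor, $h$ is the identity.) We call the passage from $(Y,E,D)$ to
$(Y',\,h^{-1}(E)\cup E_0,\,h^*D-2E_0)$ an \textsl{admissible step}. We need
Hironaka's order reduction for the marked ideal $(\mathcal{O}_Y(-D),2)$; see
\cite[Theorem 3.69]{Ko} or \cite{Wl}.

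\head{Theorem} \textsl{There is a finite sequence of admissible steps after
which $D$ has multiplicity at most 1 at every point.}

\num{5.3} Let $\Gamma$ be the set of weights $\LL^{-\nu}T^N$ with
$0<\nu\leq dN/2$. It is closed under multiplication, and it contains $\LL^{-1}T$
as well as $\LL^{-\nu}T^2$ for $1\leq\nu\leq d$. Let $\mathcal{R}$ be the
$\MM[T]$-algebra generated by the series $1/(1-u)$ with $u\in\Gamma$.

\head{Proposition} \textsl{Let $Y,W,D,E$ be as above, with $e\leq d$, and let
$E_1,\ldots,E_k$ be the components of $E$. If $u_1,\ldots,u_k\in\Gamma$ and
$v\in\{T\}\cup T\Gamma$, then}
\[
\Phi=\int_{Y,W}v^D\prod_{i=1}^k(\LL u_i)^{E_i}\ \in\ \mathcal{R}.
\]

\soft{Proof} We use induction on $e$, the case $e=0$ being trivial.

\soft{Step 1: making $D$ nonsingular} Consider an admissible step whose centre
$C$ has codimension $c$, and put $J=\{i\mid C\subset E_i\}$. Then
$K_{Y'/Y}=(c-1)E_0$. By (\ref{cv}), $\Phi$ equals the integral of the same shape
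for the new triple, where $v$ is unchanged, the strict transform of $E_i$ keeps
$u_i$, and $E_0$ receives
\[
u_0=v^2\LL^{-(c-|J|)}\prod_{i\in J}u_i.
\]
We have $0\leq c-|J|\leq d$, and $J$ is non-empty if $c=|J|$. Hence
$u_0\in\Gamma$. By (5.2), we may now assume that $D$ is nonsingular or zero.

\soft{Step 2: normal crossings} After partitioning $W$ and shrinking $Y$, we
have coordinates with $E_i=\dv(x_i)$ and $W\subset E_1\cap\cdots\cap E_k$. We
can also arrange that either $D=0$, or $W\subset D=\dv(g)$ with
$\partial g/\partial x_j$ invertible for some $j$.

If $D=0$, then $\Phi=[W]\prod_i\phi(u_i)$ by (\ref{snc}). If $j>k$, we take $g$
as a coordinate instead of $x_j$, and we find the same product multiplied by
$\phi(v/\LL)$. Note that $v/\LL\in\Gamma$. Otherwise we may suppose that
$j=1\leq k$, and we put $q=u_1v$, which lies in $T\Gamma\subset\Gamma$. If
$E_1\subset D$, then $D=E_1$ near $W$, so that
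$\Phi=[W]\phi(q)\prod_{i\geq2}\phi(u_i)$. In all these cases
$\Phi\in\mathcal{R}$.

\soft{Step 3: integrating out $x_1$} It remains to treat the case where $j=1$
and $D$ restricts to a divisor on $E_1$. We fix $m$ and compute modulo
$T^{m+1}$, so that $m$-jets suffice. For a jet $\gamma$ with origin in $W$, let
$\gamma'$ be the jet on $E_1$ with the same origin and the same coordinates
$x_2,\ldots,x_e$, and put $z=g(\gamma)-g(\gamma')$. Since $(g,x_2,\ldots,x_e)$
is a coordinate system, $\gamma\mapsto(\gamma',z)$ is an isomorphism onto the
part of $\Jet_m(E_1)\times\mm_m$ above $W$. By (\ref{taylor}), $z$ is a unit
times $x_1(\gamma)$. So $\gamma\cdot E_i=\gamma'\cdot E_i$ for $i\geq2$, while
\[
a:=\gamma\cdot E_1=\ord_tz,\qquad b:=\gamma\cdot D=\ord_t(z+g(\gamma')).
\]

Put $r=\ord_tg(\gamma')\geq1$, with $r=\infty$ and $q^r=0$ if $g(\gamma')=0$.
The minimum of $a,b,r$ is attained at least twice, which leaves four
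possibilities. In the table, $\mu$ is $\LL^{-m}$ times the class of the set of
$z$ which give the pair $(a,b)$.
\[
\begin{array}{c|c|l}
 & \mu & \mu\,(\LL u_1)^av^b\\ \hline
1\leq a=b<r & (\LL-1)\LL^{-a} & (\LL-1)q^a\\
a=b=r & (\LL-2)\LL^{-r} & (\LL-2)q^r\\
a>b=r & (\LL-1)\LL^{-a} & (\LL-1)q^ru_1^{a-r}\\
b>a=r & (\LL-1)\LL^{-b} & (\LL-1)q^r(v/\LL)^{b-r}
\end{array}
\]
For fixed $a,b,r$, these sets form a trivial family over the variety of the
$\gamma'$. To see this in the second row, divide $z$ by the leading coefficient
of $g(\gamma')$; in the fourth row, translate $z$ by $g(\gamma')$. We may
therefore sum over $z$ first. The first row adds up to
$\phi(q)-(\LL-1+\phi(q))q^r$, and so the total is $\phi(q)+Bq^r$, where
\[
B=\phi(u_1)+\phi(v/\LL)-\phi(q)-1\ \in\ \mathcal{R}.
\]
Summing over $\gamma'$, and recalling that $m$ was arbitrary, we obtain
\[
\Phi=[W]\phi(q)\prod_{i\geq2}\phi(u_i)
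+B\int_{E_1,W}q^{D|_{E_1}}\prod_{i\geq2}(\LL u_i)^{E_i|_{E_1}}.
\]
As $q\in T\Gamma$, the last integral is in $\mathcal{R}$ by induction.
$\qquad\Box$

\soft{Remark} Estimating numerical data along a sequence of blowings-up, as in
Step 1, is a known method; see \cite{SV} and \cite[(1.5)]{Se}. Step 3 takes the
place of the blowings-up along which the hypersurface has multiplicity one. For
those, the estimate $\nu/N\leq d/2$ can fail.

\num{5.4} \textbf{Theorem.} \textsl{Theorem 1.4 holds with $R$ replaced by $R'$
or by $\MM$.}

\soft{Proof} Take $Y=W=X$, $D=V$, $E=0$ and $v=T$ in (5.3). This gives
$Z(\LL^{-d}T)\in\mathcal{R}$. Hence $PZ\in\MM[T]$ for some product $P$ of
factors $1-\LL^{dN-\nu}T^N$ with $0<\nu/N\leq d/2$. The coefficients of $P$ and
$Z$ lie in $R'$, and thus $PZ\in R'[T]$. $\qquad\Box$

\section{The relative versions}

Let $X_0$ be the zero set of $f$. The origin of a jet makes $\Jet_n(V)$, and
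$\mathcal{X}_n$ for $n\geq1$, into varieties over $X_0$. As in
\cite[Section 5]{SVV}, one can take their classes in
$K_0(\mathrm{Var}_{X_0})$, omit the constant term of $Z(T)$, and define $R'$,
$R_0$ and $R$ from this ring.

All isomorphisms used in Sections 2 and 3 commute with the maps to $X$. So
Theorem 2.3 holds over $X_0$, without the terms $n=0$ and $J=\emptyset$, and it
gives the relative form of (\ref{DL}) after inverting $\LL$. Theorem 3.2 holds
over $X_0$ for the same reason. Lemma 4.1 and Theorem 4.2 are formal
consequences of these two facts, and we obtain the relative form of Theorem 1.4.
Finally, Section 5 applies with $W=X_0$, since the blowings-up are morphisms
over $X$ and the map $\gamma\mapsto\gamma'$ preserves origins.

{\footnotesize
\begin{thebibliography}{SVV}

\bibitem[BL]{BL} E. Becerra and E. Lupercio, \textsl{Additive torsion in the
Grothendieck ring of varieties}, arXiv:2612.41640.

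\bibitem[CS]{CS} H. Cobo Pablos and D. Segers, \textsl{On the structure of the
fibers of truncation morphisms}, arXiv:1101.0678.

\bibitem[DL1]{DL1} J. Denef and F. Loeser, \textsl{Germs of arcs on singular
algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999),
201--232.

\bibitem[DL2]{DL2} J. Denef and F. Loeser, \textsl{Geometry on arc spaces of
algebraic varieties}, European Congress of Mathematics, Vol. I (Barcelona,
2000), Progr. Math. \textbf{201}, Birkh\"auser, 2001, 327--348.

\bibitem[Ig]{Ig} J. Igusa, \textsl{An introduction to the theory of local zeta
functions}, AMS/IP Studies in Advanced Mathematics \textbf{14}, 2000.

\bibitem[Ko]{Ko} J. Koll\'ar, \textsl{Lectures on resolution of singularities},
Annals of Mathematics Studies \textbf{166}, Princeton University Press, 2007.

\bibitem[Se]{Se} D. Segers, \textsl{Lower bound for the poles of Igusa's
$p$-adic zeta functions}, Math. Ann. \textbf{336} (2006), 659--669;
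arXiv:math/0509043.

\bibitem[SVV]{SVV} D. Segers, L. Van Proeyen and W. Veys, \textsl{The motivic
zeta function and its smallest poles}, J. Algebra \textbf{317} (2007), 851--866;
arXiv:0710.5911.

\bibitem[SV]{SV} D. Segers and W. Veys, \textsl{On the smallest poles of
topological zeta functions}, Compositio Math. \textbf{140} (2004), 130--144.

\bibitem[W\l]{Wl} J. W{\l}odarczyk, \textsl{Simple Hironaka resolution in
characteristic zero}, J. Amer. Math. Soc. \textbf{18} (2005), 779--822.

\end{thebibliography}}

\end{document}
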